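\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fub}{\bar{\mathfrak u}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\mn}{{\mathrm{min}}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Kil}{Kil}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sg}{sg}

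\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The twistor transform and the scalar product on elliptic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{Mathematics Subject Classification. Primary 22E46;
Secondary 32L25, 32M10.}

\begin{abstract}
Let $Z=G/L$ be an elliptic coadjoint orbit of a semisimple Lie group.
The representations attached to $Z$ occur in its Dolbeault cohomology
and are known, for algebraic reasons, to be unitarisable. Integral
formulae for the scalar product have been available only for special
orbits, and Vogan posed the problem of constructing it on the compactly
supported cohomology.

We solve this problem for every elliptic orbit and every Hermitian
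inducing representation of finite length. The scalar product is a
$G$-invariant integral of a smooth compactly supported form over a cycle
defined by parallel transport in $G/K$. Together with Serre duality it
gives a twistor transform from compactly supported to ordinary
cohomology. For unitary inducing data in the weakly good range, and for
line bundles in the weakly fair range, the integral is non-negative on
closed forms and vanishes precisely on the exact ones.
\end{abstract}

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite centre and let
$Z=G/L$ be an elliptic coadjoint orbit, of complex dimension $n$. The
symmetric space $X=G/K$ parametrises a family of compact complex
submanifolds of $Z$, of dimension $s$ say. If $V\to Z$ is a sufficiently
positive homogeneous line bundle then the $K$-finite vectors of
$H^s(Z,V^*)$ form a Zuckerman module \cite{W1}, which is unitarisable by
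a theorem of Vogan \cite{V1} (see also Wallach \cite{Wa}). It is a
long-standing problem to express the scalar product in terms of the
geometry of $Z$. For compact $L$ one uses square integrable harmonic
forms \cite{S1}. In general the invariant metrics are indefinite.
Harmonic theory was carried out for certain orbits by Rawnsley, Schmid
and Wolf \cite{RSW}, and square integrable harmonic representatives were
found for symmetric $Z$ by Barchini and Zierau \cite{BZ}. (For the
orbits of twistor theory and some of their relatives there is another
method, the {\em twistor transform} \cite{EG,BE}.)

Bailey and David \cite{BD} extended the Penrose transform to compactly
supported cohomology and followed the Serre pairing through it. Vogan
\cite{V2} proposed that the scalar product be constructed on compactly
supported cohomology, and showed that this amounts to finding a
$G$-invariant class in $H^{2s}(Z\times\bar Z,V^*\boxtimes\bar V^*)$. The
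closest earlier result is that of Barchini and Somberg \cite{BS}. For
sufficiently positive line bundles they characterise this class as the
inverse Penrose transform of a spherical function.

We give a formula for the class and for the scalar product, with no
condition on the orbit. Let $F\subset Z\times X$ be the correspondence
space. Let $\Sigma\subset F\times F$ consist of the pairs
$((z_1,x_1),(z_2,x_2))$ for which the transvection along the geodesic
from $x_2$ to $x_1$ carries $z_2$ to $z_1$. The Hermitian metric of $V$
extends holomorphically off the diagonal of $Z\times\bar Z$ to a kernel
$\Phi$. This kernel has singularities, but they do not meet $\Sigma$,
essentially because a positive matrix has positive principal minors. If
$\rho$ is a Thom form for $F\to Z$, then the scalar product on
$H^{n,n-s}_c(Z,V)$ is
\begin{equation}\label{main}
 B(a,b)=i^{s^2}\int_\Sigma \Phi(z_1,z_2)\,a(z_1)\wedge\overline{b(z_2)}
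 \wedge\rho_1\wedge\rho_2 .
\end{equation}

When it is written in terms of involutive cohomology on $F$, the formula
makes sense in all degrees and for any Harish-Chandra module $V$ of $L$
with an invariant Hermitian form. Theorem~\ref{ident} says that the
compactly supported Penrose transform always carries it to the algebraic
Hermitian pairing of Zuckerman modules. The twistor transform and its
kernel are described in Theorem~\ref{twistor}, and positivity is
Theorem~\ref{pos}.

The representations so obtained are not new. What is new is the integral
over $\Sigma$ and its identification with their scalar product. We use
the vanishing theorem of Kashiwara and Schmid, stated in
\S\ref{inv}. The function from which $\Phi$ is built occurs in Sun's
formula for bottom layer matrix coefficients \cite{Su}, which
generalises that of Flensted-Jensen \cite{FJ}. The signature count in
\S\ref{positivity} follows Wallach \cite{Wa}.

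\section{Involutive cohomology and Zuckerman modules}\label{inv}

Real Lie algebras carry a subscript $0$, which is dropped on
complexifying, and a bar denotes conjugation with respect to $\fg_0$.
Let $\fg_0=\fk_0\oplus\fp_0$ be the Cartan decomposition and $\theta$
the Cartan involution. Fix $\xi\in i\fk_0$, with centraliser $L$ in $G$,
and write
\[
 \fg=\fub\oplus\fl\oplus\fu,\qquad \fq=\fl\oplus\fu,\qquad M=K\cap L,
\]
where $\fu$ is the sum of the positive eigenspaces of $\xi$. The groups
$L$ and $M$ are connected. We give $Z=G/L$ and $C=K/M$ the complex
structures whose $(0,1)$-vectors are $\fu$ and $\fu\cap\fk$. In the
double fibration
\[
 Z=G/L\ \stackrel{\eta}{\longleftarrow}\ F=G/M\
 \stackrel{\tau}{\longrightarrow}\ X=G/K
\]
the fibres of $\tau$ are copies of $C$ and those of $\eta$ are
diffeomorphic to $\mathbb R^d$. With $n=\dim_\C Z$, $s=\dim_\C C$ and
$r=\dim X$ we have
\[
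 \dim F=2n+d=r+2s.
\]
Fix an invariant volume form $\vol$ on $X$. Together with the complex
orientation of $C$ it orients $F$, and together with the probability
measure on $K$ it fixes Haar measure on $G$.

Throughout, $V$ is a Harish-Chandra module (admissible and of finite
length) for $(\fl,M)$, on which $\fu$ acts by zero. It carries a
Hermitian form, linear in the first variable, which is invariant:
$\langle Av,v'\rangle=-\langle v,\bar Av'\rangle$ for $A\in\fl$. The
generalised Verma module
\[
 W=U(\fg)\otimes_{U(\fq)}V\cong U(\fub)\otimes V
\]
is a $(\fg,M)$-module. Its $M$-isotypic subspaces are
finite-dimensional, because $\xi\in\fm$. The form on $V$ has a unique
invariant extension to $W$, the Shapovalov form. For $v,v'\in V$ the
functional $u\mapsto\langle uv,v'\rangle$ on $U(\fg)$ vanishes on
$\fub U(\fg)+U(\fg)\fu$.

Let $\omega=\omega_{\fub}+\omega_\fl+\omega_\fu$ be the left-invariant
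Maurer--Cartan form of $G$. By a $W$-valued form on $F$ we mean a smooth
form on $G$, with values in a finite-dimensional subspace of $W$, which
is horizontal and equivariant for $G\to F$. Those of compact support
form a complex $\Omega_c(W)$ under the flat connection
$\nabla=d+\omega$. The components of $\omega_{\fub}$ span the involutive
structure $\CA^{1,0}$ obtained by pulling back the $(1,0)$-forms of $Z$.

\begin{definition}
Let $\Omega_{\CA,c}(V)\subset\Omega_c(W)$ consist of the $V$-valued forms
which are divisible by every component of $\omega_{\fub}$. On these
$\nabla=d+\omega_\fl$, so they form a subcomplex. The
\ul{compactly supported cohomology} $\CH^j$ is its cohomology in total
degree $r+j$.
\end{definition}

In the notation of \cite{BD} this is
$H^{r+j-n}_{\CA,c}(F,V\otimes\kappa_\CA)$, except that $V$ may now have
infinite dimension.

Similarly, let $D^j$ be the space of $W$-valued $j$-forms on $C$ which
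are $K$-finite under left translation, with differential
$\nabla_C=d+\omega_K$. The formula
\begin{equation}\label{action}
 (Aa)(k)=\big(\Ad(k^{-1})A\big)\,a(k),\qquad A\in\fg,\ a\in D^j,
\end{equation}
defines an action of $\fg$ which commutes with $\nabla_C$.

\begin{definition}
The \ul{Zuckerman module} $N^j$ is the $j$-th cohomology of $D$. The
\ul{algebraic pairing} $N^j\times N^{2s-j}\to\C$ is induced by
\[
 (a,b)_C=i^{s^2}\int_C\langle a,b\rangle .
\]
\end{definition}

Here and below a sesquilinear form is extended to vector-valued forms by
$\langle\phi\otimes w,\phi'\otimes w'\rangle
=\langle w,w'\rangle\,\phi\wedge\bar\phi'$. The $N^j$ are Harish-Chandra
modules for $(\fg,K)$ and the pairing is invariant. This description of
the derived Zuckerman functors is due to Duflo and Vergne \cite{DV}, and
the pairing to Enright and Wallach \cite{EW}. Let $\delta(\fu)$ be half
the sum of the roots of $\fu$. If $V=\C_\mu$ is one-dimensional then
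$N^s=A_{\bar\fq}(\mu+2\delta(\fu))$ in the notation of \cite{KV}.

For a Harish-Chandra module $N$, let $(\pi,N^\mn)$ be the minimal
globalisation, which is the space of analytic vectors in any Hilbert
globalisation. We quote the following theorem of Schmid and
Kashiwara--Schmid \cite{S2,KS}; see \cite{Ka} for a full account. The
pair $(\fg,K)$ acts on functions on $G$ by right translation.

\begin{theorem}\label{ks}
Let $N$ be a Harish-Chandra module for $(\fg,K)$.
\begin{enumerate}
\item $H^p(\fg,K;C^\infty_c(G)\otimes N)=0$ for $p\ne r$. Regard an
$r$-cochain as a compactly supported function $a:G\to N$ with
$a(gk)=k^{-1}a(g)$. Then $a\mapsto\int_G\pi(g)a(g)\,dg$ identifies the
cohomology in degree $r$ with $N^\mn$.
\item $\Ext^p_{(\fg,K)}(N,C^\infty(G))=0$ for $p\neq0$. Taking matrix
coefficients identifies the continuous dual of $N^\mn$ with
$\Hom_{(\fg,K)}(N,C^\infty(G))$.
\end{enumerate}
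The same holds with $(L,M)$ in place of $(G,K)$.
\end{theorem}

By functoriality the algebraic pairing extends to a continuous
$G$-invariant pairing of minimal globalisations. We write $V'$ for the
continuous dual of $V^\mn$, and also for the associated holomorphic
bundle on $Z$. If $V$ is finite-dimensional then $V'=V^*$.

\section{The Penrose transform}\label{pt}

The cohomology of $Z$ is known to give maximal globalisations
\cite{W1,W2}, and the compactly supported cohomology minimal ones
\cite{Br,V2}. We need representative forms for these isomorphisms, so we
go through the transform for both kinds of support.

\paragraph{Step 1}
Let $\rho$ be a Thom form for $\eta$. This is a real closed $d$-form on
$F$, with support proper over $Z$ and with integral one on each fibre.
If $V$ is finite-dimensional then, by the first step of
\cite[\S4]{BD}, the chain map $a\mapsto\eta^*a\wedge\rho$ induces
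\begin{equation}\label{thom}
 H_c^{n,\,n-2s+j}(Z,V)\cong\CH^j .
\end{equation}

For unrestricted supports and arbitrary $V$, pull-back gives
\[
 H^j(Z,V')\cong\Ext^j_{(\fq,M)}(V,C^\infty(G)).
\]
To see this, filter the standard complex for the right-hand side by
degree in $\fu^*$. Over an open set $O\subset Z$ on which $G\to Z$ is
trivial, the graded pieces consist of smooth functions on $O$ with
values in the complex of Fr\'echet spaces
\[
 \textstyle\bigwedge^p\fu^*\otimes
 \Hom_M\big(\bigwedge^\bullet(\fl/\fm)\otimes V,\ C^\infty(L)\big).
\]
This resolves $\bigwedge^p\fu^*\otimes V'$, by Theorem~\ref{ks} for $L$.
Exact sequences of Fr\'echet spaces remain exact on applying
$C^\infty(O,\cdot)$. A partition of unity on $Z$ now shows that the
$E_1$ term is the Dolbeault complex of $V'$.

\paragraph{Step 2}
The inclusion $\Omega_{\CA,c}(V)\subset\Omega_c(W)$ induces an
isomorphism on cohomology. Indeed, let $\Omega_p$ consist of the forms
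whose component of degree $e$ in $\omega_{\fub}$ takes values in
$U_{p+e-n}(\fg)V$ for every $e$, where $U_\bullet$ is the usual
filtration. The $\Omega_p$ are subcomplexes which exhaust $\Omega_c(W)$,
and $\Omega_0=\Omega_{\CA,c}(V)$. On $\Omega_p/\Omega_{p-1}$ the
differential is that of the Koszul complex
$\bigwedge^e\fub^*\otimes S^{p+e-n}(\fub)$, plus terms which raise the
degree in $(\fq/\fm)^*$. For $p>0$ the Koszul complex is exact, and
hence so is $\Omega_p/\Omega_{p-1}$.

For unrestricted supports the corresponding statement is Shapiro's
lemma: restriction of cochains gives
\[
 \Ext^j_{(\fg,M)}(W,C^\infty(G))\cong\Ext^j_{(\fq,M)}(V,C^\infty(G)).
\]

\paragraph{Step 3}
We push down to $X$. The cohomology along the fibres of $\tau$ is as
follows.

\begin{lemma}\label{fibre}
Let $\CS$ be $C^\infty_c(G)\otimes\bigwedge^p\fp^*$ or
$C^\infty(G)\otimes\bigwedge^p\fp^*$. Then
\[
 H^j(\fk,M;\CS\otimes W)=(\CS\otimes N^j)^K,\qquad
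 \Ext^j_{(\fk,M)}(W,\CS)=\Hom_K(N^{2s-j},\CS).
\]
\end{lemma}

\begin{proof}
Let $\CR$ be the convolution algebra of distributions on $K$ and $\CR_0$
its $K$-finite part. Put
$\hat D^j=(\CR\otimes\bigwedge^j(\fk/\fm)^*\otimes W)^M$, so that $D^j$
is the same space with $\CR_0$ in place of $\CR$.

Let $c$ be the Casimir element of a definite invariant form on $\fk_0$.
It preserves the $M$-isotypic subspaces of $W$, so $W$ is the directed
union of the $(\fk,M)$-modules $W_f=\Ker f(c)$, where $f$ runs over
non-zero polynomials. The eigenvalues of $f(c)$ are bounded away from
zero on all but finitely many $K$-types, so $f(c)$ is invertible on
$\CR/\CR_0$. By Wigner's lemma \cite[I.4]{BW}, $c$ acts in the same way
through either factor on $H^*(\fk,M;(\CR/\CR_0)\otimes W_f)$. This
cohomology therefore vanishes, and $H^j(\hat D)=N^j$.

Each $\hat D^j$ is a summand of a free $\CR$-module, by averaging over
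$M$. Each $N^j$ is also projective, being a sum of irreducible
representations of $K$. Hence $\hat D$ is the direct sum of its
cohomology and a contractible complex of $\CR$-modules. The two
complexes in the statement are $\CS\otimes_\CR\hat D^\bullet$ and, by
Poincar\'e duality on $\fk/\fm$, $\Hom_\CR(\hat D^{2s-\bullet},\CS)$.
The result follows.
\end{proof}

Filter $\Omega_c(W)$ by degree in $\fp^*$. By the Lemma,
\[
 \textstyle E_1^{p,j}=(C^\infty_c(G)\otimes\bigwedge^p\fp^*\otimes N^j)^K .
\]
Under the multiplication map $G\times K\to G$ the form $\omega$ pulls
back to $\Ad(k^{-1})\omega_G+\omega_K$. So $\nabla$ becomes
$(d_G+\omega_G)+\nabla_C$, with $\omega_G$ acting by (\ref{action}). It
follows that $d_1$ is the differential of $(\fg,K)$-cohomology, and by
Theorem~\ref{ks} the $E_2$ term is $(N^j)^\mn$ for $p=r$ and zero
otherwise.

Explicitly, let $a$ be a compactly supported $K$-equivariant smooth
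function on $G$ with values in a finite-dimensional space of closed
elements of $D^j$. Regard $a(g)$ as a form on the fibre over $gK$ by
means of $kM\mapsto gkM$. Then
\begin{equation}\label{rep}
 \alpha_a=\tau^*\vol\wedge a
\end{equation}
is a closed element of $\Omega_c^{r+j}(W)$, and every class has a
representative of this kind.

For unrestricted supports the same filtration has
$E_2^{p,j}=\Ext^p_{(\fg,K)}(N^{2s-j},C^\infty(G))$, which vanishes for
$p\neq0$. Thus the class of a closed $j$-form $\psi$ corresponds to the
continuous functional $f_\psi$ on $(N^{2s-j})^\mn$ with
$f_\psi(\pi(g)[b])=\int_Cb\wedge g^*\psi$. Integrating first over the
fibres of $\tau$, we have in complementary degrees
\[
 \int_F\alpha_a\wedge\psi=\int_Gf_\psi\big(\pi(g)[a(g)]\big)\,dg .
\]
The inclusion and the restriction in Step 2 are transposes of one
another for this pairing. We have proved the following.

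\begin{theorem}\label{penrose}
There is a $G$-equivariant isomorphism $\Psi:\CH^j\to(N^j)^\mn$ with
\[
 \Psi[\alpha_a]=\int_G\pi(g)[a(g)]\,dg .
\]
If $\CH^j$ is topologised by means of $\Psi$, the Serre pairing
$\int_F\alpha\wedge\eta^*\varphi$ identifies $H^{2s-j}(Z,V')$ with its
continuous dual.
\end{theorem}

The last identification is topological, by the closed graph theorem, and
minimal globalisations are reflexive. So $\CH^j$ is the dual of
$H^{2s-j}(Z,V')$. It therefore agrees with the compactly supported
cohomology of $Z$ considered in \cite{V2} for infinite-dimensional $V$
as well.

\section{The kernel}\label{kernel}

Let $G_\C$ be the adjoint group of $\fg$ and $L_\C$ the centraliser of
$\xi$ in it. Let $x\mapsto x^*$ be the antiholomorphic anti-involution of
$G_\C$ with derivative $A\mapsto-\theta\bar A$. The set of positive
elements
\[
 P=\{x^*x\mid x\in G_\C\}=\exp(i\fk_0+\fp_0)
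\]
is a connected, real analytic, maximally totally real submanifold of
$G_\C$. An analytic function on $P$ therefore extends holomorphically to
a neighbourhood of $P$, and we may apply to it the operators
\[
 \partial_Af(x)=\frac{d}{dt}f(xe^{tA})\Big|_{t=0},\qquad
 \partial'_Af(x)=\frac{d}{dt}f(e^{tA}x)\Big|_{t=0},\qquad A\in\fg .
\]
It is determined by the functional $u\mapsto\partial_uf(1)$ on $U(\fg)$.

We use two decompositions. By the Iwasawa decomposition, any $x\in G_\C$
is a product $klu$ with $k^*k=1$, $l\in L_\C$ and $u\in\exp\fu$. Then
$x^*x=u^*(l^*l)u$. So $P$ lies in the open cell
$\exp\fub\cdot L_\C\cdot\exp\fu$, and the holomorphic projection $\ell$
of this cell onto $L_\C$ maps $P$ to $P\cap L_\C$. Secondly, by Mostow's
theorem \cite{Mo}, the map
\[
 i\fm_0\times(\fl_0\cap\fp_0)\to P\cap L_\C,\qquad
 (H,Y')\mapsto e^He^{Y'}e^H
\]
is an analytic diffeomorphism.

For $v,v'\in V$ and $l\in L$ write $\langle\pi(l)v,v'\rangle$ for the
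matrix coefficient of $v$ and the $M$-finite functional
$\langle\cdot,v'\rangle$. It is analytic in $l$. Note also that $e^H$
acts on $V$ for every $H\in\fm$, since $V$ is $M$-finite.

\begin{definition}\label{phi}
The \ul{kernel} is the sesquilinear form on $V$, depending analytically
on $x\in P$, given by
\[
 \Phi_x(v,v')=\big\langle\pi(e^{Y'})e^Hv,\ e^Hv'\big\rangle,
 \qquad\text{where }\ \ell(x)=e^He^{Y'}e^H .
\]
\end{definition}

For $V=\C_\mu$ the kernel is the positive number $e^{\mu(\log\ell(x))}$.

\begin{lemma}\label{ext}
The kernel extends to a sesquilinear form on $W$, analytic in $x\in P$,
such that
\begin{equation}\label{taylor}
 \partial_u\Phi(w,w')\big|_{x=1}=\langle uw,w'\rangle,\qquad u\in U(\fg).
\end{equation}
It is invariant under $M$, acting on $W$ and by conjugation on $P$, and
\begin{equation}\label{ode}
 \partial_A\Phi(w,w')=\Phi(Aw,w'),\qquad
 \partial'_A\Phi(w,w')=-\Phi(w,\bar Aw').
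\end{equation}
\end{lemma}

\begin{proof}
For $v,v'\in V$ let $c_{v,v'}$ be the holomorphic germ at $1\in L_\C$
which extends the matrix coefficient. For small $H\in\fm$ we have
\[
 c_{v,v'}(e^Hle^H)=c_{e^Hv,\,e^{-\bar H}v'}(l),
\]
because this holds for $H\in\fm_0$ and both sides are holomorphic in
$H$. Taking $H\in i\fm_0$ shows that $\Phi(v,v')=c_{v,v'}\circ\ell$ near
$1$. This germ is invariant under $\fub$ on the left and $\fu$ on the
right. So for $w=v$, $w'=v'$ both sides of (\ref{taylor}) vanish on
$\fub U(\fg)+U(\fg)\fu$. They agree on $U(\fl)$, and hence everywhere.

Suppose that an analytic function $f$ on $P$ satisfies
$\partial_uf(1)=\langle uw,w'\rangle$ for all $u$. Then $\partial_Af$ has
the same property for the pair $(Aw,w')$. Since
$\partial_u\partial'_Af(1)=\partial_{Au}f(1)$, the function
$-\partial'_Af$ has it for $(w,\bar Aw')$. As $V$ generates $W$, such a
function exists for every pair. It is unique, and sesquilinearity,
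$M$-invariance and (\ref{ode}) follow from the uniqueness.
\end{proof}

The kernel gives all the $K$-finite matrix coefficients of the algebraic
pairing. For the bottom layer this is the formula of \cite{Su}.

\begin{proposition}\label{coef}
If $a\in D^j$ and $b\in D^{2s-j}$ are closed and $Y\in\fp_0$, then
\[
 \big(\pi(e^Y)[a],[b]\big)_C
 =i^{s^2}\int_{kM\in C}\Phi_{\exp\Ad(k^{-1})Y}(a,b).
\]
\end{proposition}

\begin{proof}
Both sides are analytic on $\fp_0$, the right-hand side because $C$ is
compact. By (\ref{taylor}) and (\ref{action}) both have the Taylor
series $\sum_p(Y^pa,b)_C/p!$ at the origin.
\end{proof}

\section{The Hermitian pairing}\label{pairing}

The cycle of the Introduction is $\Sigma=G\times_M\fp_0$, with the two
maps to $F$
\[
 p_1[g,Y]=ge^YM,\qquad p_2[g,Y]=gM .
\]
Since $G\times_K\fp_0\cong X\times X$, the map $(\tau p_1,\tau p_2)$
makes $\Sigma$ a bundle over $X\times X$ with fibre $C$. In particular
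$\Sigma$ has dimension $2r+2s$, and $(p_1,p_2):\Sigma\to F\times F$ is
proper. We orient $\Sigma$ by $\vol_1\wedge\vol_2$ and the complex
orientation of $C$, subscripts denoting pull-back from the two factors.

Given $\alpha,\beta\in\Omega_c(W)$, pull them back to $G\times\fp_0$ by
$g_1=ge^Y$ and $g_2=g$ respectively. The scalar form
$\Phi_{e^Y}(\alpha_1,\beta_2)$ descends to a smooth form on $\Sigma$, by
the $M$-invariance of $\Phi$. It has compact support.

\begin{definition}
For $\alpha$ of degree $r+j$ and $\beta$ of degree $r+2s-j$, the
\ul{twistor pairing} is
\[
 B(\alpha,\beta)=(-1)^{rj}\,i^{s^2}\int_\Sigma\Phi_{e^Y}(\alpha_1,\beta_2).
\]
\end{definition}

On $\Omega_{\CA,c}(V)$ this involves only the explicit kernel of
Definition~\ref{phi}. The extension to $W$ is needed only in the proofs.

\begin{proposition}\label{stokes}
The pairing $B$ is $G$-invariant and is Hermitian when $j=s$. It
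satisfies $B(\nabla\alpha,\beta)=\pm B(\alpha,\nabla\beta)$, and so
defines a pairing $\CH^j\times\CH^{2s-j}\to\C$.
\end{proposition}

\begin{proof}
Left translation preserves $Y$ and the orientation, which gives the
invariance. The Taylor series shows that $\Phi_{e^Y}(w,w')$ is the
conjugate of $\Phi_{e^{-Y}}(w',w)$. The involution
$[g,Y]\mapsto[ge^Y,-Y]$ exchanges $p_1$ and $p_2$ and multiplies the
orientation by $(-1)^r$. For $j=s$, exchanging the two forms contributes
$(-1)^{r+s}$ and conjugating $i^{s^2}$ contributes $(-1)^s$. So $B$ is
Hermitian.

Since $e^Y=g_2^{-1}g_1$, equation (\ref{ode}) gives, on $G\times\fp_0$,
\[
 d\,\Phi(w,w')=\Phi(\omega_1w,w')+\Phi(w,\omega_2w').
\]
Therefore
\begin{equation}\label{flat}
 d\,\Phi(\alpha_1,\beta_2)=\Phi((\nabla\alpha)_1,\beta_2)
 +(-1)^{\deg\alpha}\,\Phi(\alpha_1,(\nabla\beta)_2),
\end{equation}
and Stokes' theorem completes the proof.
\end{proof}

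\begin{theorem}\label{ident}
For every $V$ and every $j$, the Penrose transform carries the twistor
pairing to the algebraic pairing:
\[
 B(\alpha,\beta)=(\Psi\alpha,\Psi\beta)_C,\qquad
 \alpha\in\CH^j,\ \beta\in\CH^{2s-j}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{stokes} holds on all of $\Omega_c(W)$, so we may use
representatives $\alpha_a$ and $\alpha_b$ of the form (\ref{rep}). The
integrand is then divisible by $\vol_1\wedge\vol_2$, and moving $\vol_2$
past $a$ cancels the sign $(-1)^{rj}$.

The fibre of $\Sigma$ over $(ge^YK,gK)$ is parametrised by
$kM\mapsto[gk,\Ad(k^{-1})Y]$. On it $g_1=ge^Yk$ and $g_2=gk$. By
Proposition~\ref{coef}, the integral over this fibre is
\[
 i^{s^2}\int_C\Phi_{\exp\Ad(k^{-1})Y}\big(a(ge^Y),b(g)\big)
 =\big(\pi(e^Y)[a(ge^Y)],[b(g)]\big)_C .
\]
By invariance this equals
$\big(\pi(ge^Y)[a(ge^Y)],\,\pi(g)[b(g)]\big)_C$. Integrating over
$X\times X$ gives
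\[
 \Big(\int_G\pi(g)[a(g)]\,dg,\ \int_G\pi(g)[b(g)]\,dg\Big)_C ,
\]
as required.
\end{proof}

In particular $B(\cdot,\beta)$ is a continuous functional, and
Theorem~\ref{penrose} allows the following definition.

\begin{definition}
The \ul{twistor transform} is the conjugate-linear map
$T:\CH^j\to H^j(Z,V')$ such that
\[
 \int_F\alpha\wedge\eta^*T\beta=B(\alpha,\beta)
 \qquad\text{for all }\alpha\in\CH^{2s-j}.
\]
\end{definition}

When $V$ is finite-dimensional we can return to $Z$ by (\ref{thom}).
Since $d\equiv r$ modulo $2$, moving $\rho_1$ past $\bar b$ cancels the
sign in the definition of $B$, and we obtain (\ref{main}). More
generally, let $c$ be a compactly supported $(2n,2n-2s)$-form on
$Z\times\bar Z$ with values in $V\boxtimes\bar V$. Write $\Phi(c)$ for
the result of pulling it back to $\Sigma$ and contracting with the
kernel, and put
\[
 \CK(c)=i^{s^2}\int_\Sigma\Phi(c)\wedge\rho_1\wedge\rho_2 .
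\]
This is a current of type $(0,2s)$ with values in
$V^*\boxtimes\bar V^*$.

\begin{theorem}\label{twistor}
The twistor transform is $G$-equivariant. If the Shapovalov form is
non-degenerate then $T$ is injective and its image contains every
$K$-finite class.

If $V$ is finite-dimensional then $\CK$ is $\dbar$-closed. Its class in
$H^{2s}(Z\times\bar Z,V^*\boxtimes\bar V^*)$ is independent of $\rho$
and is $G$-invariant. It is the kernel of the twistor transform, in the
sense that $B(a,b)=\CK(a\boxtimes\bar b)$.
\end{theorem}

\begin{proof}
Equivariance follows from the invariance of $B$. Each $K$-isotypic part
of $D$ is a finite-dimensional complex. If the Shapovalov form is
non-degenerate then $(\cdot,\cdot)_C$ pairs this complex perfectly with
itself, and so the algebraic pairing is perfect on each $K$-type. By
Theorem~\ref{ident}, $T$ is bijective on $K$-finite vectors. It is then
injective, since a vector of $(N^j)^\mn$ is determined by its
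$K$-isotypic components.

For $c$ of type $(2n,q)$, the calculation giving (\ref{flat}) gives
$d\,\Phi(c)=\Phi(\dbar c)$. As $\rho$ is closed, $\CK$ vanishes on
$\dbar$-exact forms. Any other Thom form is $\rho'=\rho+d\sigma$, where
$\sigma$ has support proper over $Z$. Then
$\rho_1'\wedge\rho_2'-\rho_1\wedge\rho_2=d\zeta$ with
$\zeta=\sigma_1\wedge\rho'_2+(-1)^d\rho_1\wedge\sigma_2$. So $\CK$
changes by a multiple of $\dbar$ of the current
$c\mapsto\int_\Sigma\Phi(c)\wedge\zeta$. Finally, translating $\CK$ by
$g\in G$ only replaces $\rho$ by its translate, which is again a Thom
form.
\end{proof}

\section{Positivity}\label{positivity}

It remains to find the sign of the algebraic pairing. We give Wallach's
argument \cite{Wa} in our conventions, so as to verify the constant
$i^{s^2}$.

Let $\Kil$ be the Killing form. For real $t$, twist $V$ by the character
$-t\Kil(\xi,\cdot)$ of $\fl$, which is imaginary on $\fl_0$. The
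Shapovalov forms of the resulting modules give a family
$\langle\cdot,\cdot\rangle_t$ of $M$-invariant Hermitian forms on
$U(\fub)\otimes V$.

\begin{definition}
The module $V$ is \ul{positive} if its form is positive definite and
$\langle\cdot,\cdot\rangle_t$ is non-degenerate for all $t\ge0$.
\end{definition}

The two standard cases are the weakly good and the weakly fair ranges
\cite{V1,KV}.

\begin{lemma}\label{range}
Suppose that the form on $V$ is positive definite. Then $V$ is positive
in each of the following cases.
\begin{enumerate}
\item $V$ has an infinitesimal character $\lambda$, and
$\re\langle\lambda+\delta(\fu),\gamma\rangle\le0$ for every root
$\gamma$ of $\fu$.
\item $V=\C_\mu$, and $\re\langle\mu+\delta(\fu),\gamma\rangle\le0$ for
every root $\gamma$ of $\fu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses are preserved by the twist, so we may take $t=0$. The
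radical of the form is a submodule of $W$ which meets $V$ trivially.
Suppose that it is non-zero. Its top $\xi$-eigenspace is annihilated by
$\fu$ and lies in $E\otimes V$, where $E$ is a $\xi$-eigenspace of
$U(\fub)$ with negative eigenvalue. By Kostant's theorem on tensor
products \cite[Ch.~VII]{KV} it contains a vector with
$\fl$-infinitesimal character $\lambda-\nu$, where $\nu$ is a non-empty
sum of roots of $\fu$. Comparing the values of the Casimir element of
$\fg$ on this vector and on $V$ gives
\[
 |\nu|^2=2\re\langle\lambda+\delta(\fu),\nu\rangle .
\]
This contradicts the first hypothesis. In the second case
$\lambda=\mu+\delta(\fl)$, and we may take $-\nu$ to be the highest
weight of an $\fl$-constituent of $E$. Then
$\langle\delta(\fl),\nu\rangle\le0$, and we again have a contradiction.
\end{proof}

\begin{proposition}\label{sig}
If $V$ is positive then $N^j=0$ for $j\ne s$, and $(\cdot,\cdot)_C$ is
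positive definite on $N^s$.
\end{proposition}

\begin{proof}
Write $\Lambda^j=\bigwedge^j(\fk/\fm)^*$. For an irreducible
representation $E$ of $K$ put
\[
 D_E^j=\Hom_K(E,D^j)=(E^*\otimes\Lambda^j\otimes W)^M .
\]
The module $W$ is free over $U(\fub\cap\fk)$, and so is its tensor
product with any finite-dimensional module. A free module has
$(\fub\cap\fk)$-cohomology only in degree $s$. The Hochschild--Serre
spectral sequence for $\fm+(\fub\cap\fk)\subset\fk$ therefore gives
$N^j=0$ for $j<s$. Since the algebraic pairing is perfect, $N^j=0$ for
$j>s$ too.

If an admissible $M$-module with a non-degenerate invariant form has
positive and negative parts $E_+$ and $E_-$, put $\ch=E_++E_-$ and
$\sg=E_+-E_-$. These are formal sums of $M$-types. Let $x_1,\dots,x_s$
be the characters by which a maximal torus of $M$ acts on $\fu\cap\fk$.

By continuity, $\sg W$ can be computed from
$\langle\cdot,\cdot\rangle_t$ for large $t$, one isotypic subspace at a
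time. Identify $U(\fub)$ with $S(\fub)$ by symmetrisation. An element of
$\fu$ acts on the twisted module as $A_0+tA_1$, where $A_0$ does not
raise the degree and $A_1$ lowers it. So the pairing of
$S^p(\fub)\otimes V$ with $S^q(\fub)\otimes V$ is a polynomial in $t$ of
degree at most $\min(p,q)$. For $p=q$ the coefficient of $t^p$ is the
form induced by that of $V$ and by the Hermitian form
$\bar A\mapsto\Kil([\xi,A],\bar A)$ on $\fub$. The latter is positive on
$\fub\cap\fp$ and negative on $\fub\cap\fk$. Rescaling $S^p$ by
$t^{-p/2}$ and letting $t\to\infty$, we find
\[
 \sg W=\frac{Q}{\prod_e(1+x_e^{-1})},\qquad
 \ch W=\frac{Q}{\prod_e(1-x_e^{-1})},
\]
where $Q=\ch\big(S(\fub\cap\fp)\otimes V\big)$ and the denominators are
expanded in powers of the $x_e^{-1}$.

Next consider the form $i^{s^2}\phi\wedge\bar\phi'$ on $\Lambda^s$.
Choose a basis $dz_e$ of $(1,0)$-covectors with weights $x_e$. A
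monomial which contains exactly one of $dz_e,d\bar z_e$ for each $e$
pairs only with itself, and its sign is the parity of the number of
barred factors. The other monomials span hyperbolic planes, each lying
in one weight space. Hence
\[
 \sg\Lambda^s=\prod_e(x_e-x_e^{-1}),\qquad
 \sum_j(-1)^{j-s}\ch\Lambda^j=\prod_e(x_e-1)(1-x_e^{-1}).
\]
It follows that
\[
 \sg(\Lambda^s\otimes W)=Q\prod_e(x_e-1)
 =\sum_j(-1)^{j-s}\ch(\Lambda^j\otimes W).
\]
By Schur orthogonality, the signature of $D^s_E$ is therefore
$\sum_j(-1)^{j-s}\dim D^j_E$, which is $\dim H^s(D_E)$. In $D^s_E$ the
coboundaries are isotropic and their orthogonal complement is the space
of cocycles. So $H^s(D_E)$ has the same signature as $D^s_E$, and this
equals its dimension.
\end{proof}

Combining this with Theorems~\ref{penrose}, \ref{ident} and
\ref{twistor} gives the following. The last assertion is the Riesz
representation theorem.

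\begin{theorem}\label{pos}
Let $Z$ be any elliptic orbit and let $V$ be positive, for instance as
in Lemma~\ref{range}. Then $\CH^j=0$ for $j\neq s$. Every closed
$\alpha\in\Omega_{\CA,c}^{r+s}(V)$ satisfies
\[
 B(\alpha,\alpha)\ge0,
\]
with equality if and only if $\alpha$ is exact. The completion of
$\CH^s$ with respect to $B$ is the unitary representation of $G$ whose
Harish-Chandra module is $N^s$.

The classes $\varphi\in H^s(Z,V')$ for which
\[
 \|\varphi\|=\sup\Big\{\,\Big|\int_F\alpha\wedge\eta^*\varphi\Big|
 \ :\ \alpha\in\CH^s,\ B(\alpha,\alpha)\le1\Big\}
\]
is finite form the dual unitary representation. It contains all the
$K$-finite classes, the image of $T$ is dense in it, and
$\|T\beta\|^2=B(\beta,\beta)$.
\end{theorem}

\section{Examples}

\subsection{The extreme cases}

If $G$ is compact then $X$ is a point and $\Sigma$ is the diagonal of
$Z\times Z$. The pairing on $H^{n,0}(Z,V)$ is the usual product
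$i^{n^2}\int_Z\langle a,b\rangle$ of the Borel--Weil theorem.

If $L=K$, so that $Z=X$ is a bounded symmetric domain, then $s=d=0$ and
$\Sigma=Z\times Z$. Now $\Phi$ is the reproducing kernel of the
holomorphic discrete series and its analytic continuation, and $B$ is
the double integral of this kernel against two test forms. The general
formula is local in the compact directions, like the first of these, and
is a double integral in the others, like the second.

\subsection{Flag domains for $SU(p,q)$}

Let $h$ be a diagonal Hermitian form of signature $(p,q)$, with entries
$\pm1$ in any order. Divide the coordinates into consecutive blocks of
sizes $n_1,\dots,n_m$, and let $\fq$ be the block upper triangular
subalgebra. Then $Z$ is a space of flags of non-degenerate subspaces
with prescribed signatures. Every elliptic orbit of $SU(p,q)$ arises in
this way. If $m\geq3$ and $h$ is indefinite on some block, then $L$ is
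neither compact nor a symmetric subgroup.

Let $\Delta_j$ be the leading principal minor of size $n_1+\dots+n_j$,
and let $V$ be the character $\prod_{j<m}\Delta_j^{-k_j}$, where
$k_j\in\mathbb Z$. The kernel is $\prod_j\Delta_j(e^Y)^{-k_j}$. Sections
of $V$ are functions of the Pl\"ucker vectors $z^j$ of the flag,
homogeneous of degree $k_j$ in $z^j$. If $\epsilon_j$ is the sign of
$h(z^j,z^j)$ on $Z$, then
\[
 B(a,b)=i^{s^2}\int_\Sigma
 \frac{a(z_1)\wedge\overline{b(z_2)}\wedge\rho_1\wedge\rho_2}
 {\prod_{j<m}\big(\epsilon_j\,h(z_1^j,z_2^j)\big)^{k_j}} .
\]
By the second case of Lemma~\ref{range}, this is positive definite on
$H^{n,n-s}_c(Z,V)$ whenever $k_j\ge(n_j+n_{j+1})/2$ for all $j$.

\subsection{Massless fields}

Take $p=q=2$, and let $Z\subset\C P_3$ be the space of positive
twistors. Then $n=3$, $s=1$ and $d=4$. The space $X$ is the forward
tube and $\Sigma$ has dimension $18$. For $V=\CO(k)$ the twistor
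transform is a map
\[
 T:H^2_c(Z,\CO(k-4))\longrightarrow H^1(Z,\CO(-k)).
\]
For $k\ge2$ its target is the space of positive frequency massless
fields of spin $(k-2)/2$ \cite{EPW}. The pairing is
\[
 B(a,b)=i\int_\Sigma
 \frac{a(z_1)\wedge\overline{b(z_2)}\wedge\rho_1\wedge\rho_2}
 {h(z_1,z_2)^k},
\]
and the condition for positivity found above is $k\ge2$. These
representations are irreducible, so $B$ corresponds under $T$ to a
multiple of the classical scalar product.

\subsection{An infinite-dimensional fibre}

Let $G=SU(2,1)$, with $h=\mathrm{diag}(1,-1,1)$ and blocks of sizes $2$
and $1$, so that $L\cong U(1,1)$. Consider the spherical representation
of $L$, trivial on the centre, whose spherical function is the Legendre
function $P_\nu$. It is unitary when $\re\nu=-\frac12$ or $-1<\nu<0$.
Let $V$ be the Harish-Chandra module of its tensor product with
$\det^{-k}$. On a spherical unit vector $v$, Definition~\ref{phi} gives
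\[
 \Phi_x(v,v)=\Delta_2(x)^{-k}\,
 P_\nu\!\left(\frac{2x_{11}x_{22}}{\Delta_2(x)}-1\right).
\]
The Legendre function has a branch point at $-1$, but for a positive
matrix $x$ its argument is at least $1$. The first condition of
Lemma~\ref{range} reads $k\ge\frac32+|\re\nu+\frac12|$. So for every
integer $k\ge2$ the twistor pairing is positive definite, for the
principal and the complementary series alike.

\end{document}
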